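\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{{\mathbb E}}
\newcommand{\approxsb}[1]{\mathrel{\mathop{\approx}\limits_{#1}}}
\newcommand{\Proof}{\medskip\noindent{\bf Proof:}\ \ }
\newcommand{\Proofof}[1]{\medskip\noindent{\bf Proof of #1:}\ \ }
\newcommand{\qed}{\leavevmode\unskip\penalty9999
                  \hbox{}\nobreak\hfill$\square$\goodbreak\medskip}

\begin{document}
\title{A short proof of the tail formula\\
for sums of independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Hitczenko and Montgomery-Smith showed that the quantiles of a sum of
independent random variables with the strong L\'evy property are
determined, up to constants, by a truncated moment generating function.
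We prove this by one first passage argument and Markov's inequality.
The constants are explicit, and the ordinary L\'evy property suffices.
The same argument gives their formula for the $p$th moment.
\\
\\
Keywords: sum of independent random variables, tail distributions,
decreasing rearrangement, oscillation, L\'evy property.
\\
\\
A.M.S.\ Classification (2020): Primary 60G50, 60E15.
\end{abstract}

\section{Introduction}
\label{intro}

Let $X_1,\dots,X_N$ be independent real random variables with sum $S$,
and let $0<t<1$. We want to find the level that $|S|$ exceeds with
probability $t$, using only the laws of the summands. There is a
standard upper estimate: discard the values so large that they occur
with total probability at most $t$, and apply the exponential Markov
inequality to what is left. The main theorem of Hitczenko and
Montgomery-Smith (2001) says that this estimate is also a lower
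estimate, up to constant factors in the level and in $t$. Its
hypothesis is the strong L\'evy property, which holds for positive, for
symmetric, and for identically distributed summands. Our aim is a short
proof of that theorem. We refer to their paper as [HM], and use the
numbering of its arXiv version.

We first recall the earlier work. Hahn and Klass (1997) showed how
accurate a truncated exponential bound is for identically distributed
summands. Lata{\l}a (1997) found the order of all moments of positive
and symmetric sums, and Hitczenko and Montgomery-Smith (1999) deduced
tail bounds from his result. After [HM], Klass and Nowicki (2007)
obtained quantile bounds from a truncated moment generating function,
primarily in the symmetric case, with much better constants than we
shall get. Khare and Rajaratnam (2015, 2017) carried the maximal
inequality and the moment formula of [HM] over to metric semigroups,
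following the original scheme of proof.

The proof of the tail formula in [HM] has four main ingredients. They
are a version of the inequality of Klass and Nowicki (2000), its
translation into decreasing rearrangements, a five part comparison
lemma for truncated sums, and a rearrangement formula for an Orlicz
norm (Theorem~3.1, Corollary~3.2, Lemma~4.2 and Lemma~5.2 there). We
need none of them.

Instead we work with the oscillation $D$, the largest absolute value of
a sum of consecutive terms. It dominates every term and every partial
sum, and it can only decrease when we pass to a subinterval of indices.
So if we cut the sequence when its oscillation first exceeds a given
level, we get a linear inequality for an exponential moment of $D$,
which we solve. Also, deleting $\nu$ terms multiplies $D$ by at most
$1+\nu$. This pointwise bound replaces the comparison lemma, and it is
why the L\'evy property need not be assumed for truncated sequences.
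The first passage method is classical, and its sources are given in
Section~\ref{Passage}. Our contribution is this route from it to the
tail formula.

Section~\ref{Defins} fixes the notation. Section~\ref{Passage} proves
the first passage inequality, and Section~\ref{Levy} compares $D$ with
$S$ under the L\'evy property. The tail formula is proved in
Section~\ref{Tail}. Section~\ref{Lp}, which is not needed for it,
derives the moment formula of [HM] from the same inequality. We do not
treat their comparison of different moments or their result on
rearrangement invariant spaces.

\section{Notation and definitions}
\label{Defins}

Throughout, $X_1,\dots,X_N$ are independent. They are real in
Section~\ref{Tail}, and elsewhere may take values in a separable Banach
space with norm $|\cdot|$. For $A\subseteq\{1,\dots,N\}$ put
$S_A=\sum_{n\in A}X_n$, with $S_\emptyset=0$, and let
$$ S_k=X_1+\dots+X_k,\qquad S=S_N,\qquad U=\max_k|S_k|,\qquad
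   M=\max_n|X_n| .$$
All intervals of indices are intervals of integers, possibly empty. The
{\em oscillation\/} on an interval $I$ is
$$ D_I=\max\{|S_J| : J\subseteq I \text{ is an interval}\},$$
and $D=D_{[1,N]}$. Thus $D_I\le D$ and $\max\{M,U\}\le D\le 2U$.
Truncation is denoted by $X_n^{(\le a)}=X_n{\bf 1}_{|X_n|\le a}$, and
$U^{(\le a)}$ and $D^{(\le a)}$ are formed from the truncated sequence.

For $t>0$, the {\em decreasing rearrangement\/} $X^*(t)$ of a random
variable $X$ is the least $x\ge0$ with $\Pr(|X|>x)\le t$. For
$0<t\le1$, let $\ell(t)$ be the least $x\ge0$ with
$\sum_n\Pr(|X_n|>x)\le t$. We write $f(t)\approxsb t g(t)$ if
$b_1^{-1}f(b_2t)\le g(t)\le b_3f(t/b_4)$ for some positive constants
$b_1,\dots,b_4$ and all $t$ in the range considered.

The following comparison is standard; see Johnson and Schechtman (1989)
and Proposition~2.1 of [HM].

\begin{prop}
\label{ell-max}
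For $x\ge0$,
$$ \Pr(M\le x)\sum_n\Pr(|X_n|>x)\le\Pr(M>x)\le\sum_n\Pr(|X_n|>x).$$
Hence $M^*(t)\le\ell(t)\le M^*(t/2)$ for $0<t\le1$.
\end{prop}

\Proof We have
$\Pr(M>x)=\sum_n\Pr(|X_n|>x)\Pr(|X_j|\le x\text{ for all }j<n)$, and
the last factor lies between $\Pr(M\le x)$ and $1$. For the second
assertion take $x=\ell(t)$ in the right inequality and $x=M^*(t/2)$ in
the left one. \qed

\section{The first passage inequality}
\label{Passage}

\begin{lemma}
\label{passage}
For each $u\ge0$ there is a random variable $R\ge0$ such that
$$ D\le u+M+R \qquad\text{and}\qquad \E f(R)\le\Pr(D>u)\,\E f(D) $$
for every increasing $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$.
\end{lemma}

This is a form of the argument of Kahane (1968) and
Hoffmann-J{\o}rgensen (1974); compare Ledoux and Talagrand (1991,
Proposition~6.7). Using such an argument to bound an exponential moment
in terms of itself is also an old idea. See Skorokhod (1991) and
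Kwapie\'n and Woyczy\'nski (1992) for bounded independent summands, and
John and Nirenberg (1961) for the analogous device in analysis.

\Proof On $\{D\le u\}$ put $R=0$. On $\{D>u\}$ let $\tau$ be the least
$k$ with $D_{[1,k]}>u$, and put $R=D_{(\tau,N]}$. Splitting a sum of
consecutive terms at the index $\tau$ gives
$$ D\le D_{[1,\tau)}+|X_\tau|+D_{(\tau,N]}\le u+M+R .$$
The event $\{\tau=k\}$ depends only on $X_1,\dots,X_k$, so it is
independent of $D_{(k,N]}$. Since $D_{(k,N]}\le D$,
$$ \E f(R)=\sum_{k=1}^N\Pr(\tau=k)\,\E f(D_{(k,N]})
   \le\Pr(D>u)\,\E f(D).$$
\qed

\begin{cor}
\label{exp}
Let $0<t<1$ and $a,u\ge0$. If $M\le a$ and $\Pr(D>u)\le\sqrt t/2$, then
$$ \E\, t^{-D/\lambda}\le t^{-1}
   \qquad\text{for all }\lambda>2(u+a).$$
\end{cor}

\Proof Put $w=t^{-1/2}$ and $m=\E\,t^{-D/\lambda}$, which is finite
because $D\le Na$. We have $t^{-(u+M)/\lambda}\le w$ and
$\Pr(D>u)\le1/(2w)$. So Lemma~\ref{passage}, with
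$f(x)=t^{-x/\lambda}-1$, gives
$$ m\le w\,\E\,t^{-R/\lambda}\le w\Bigl(1+\frac{m-1}{2w}\Bigr)
   =w+\frac{m-1}2 .$$
Therefore $m\le2w-1\le w^2$. \qed

\section{The L\'evy Property}
\label{Levy}

Following [HM], we say that $(X_n)$ has the {\em L\'evy property\/}
with constants $c_1,c_2$ if
$$ \Pr(|S_A|>c_1x)\le c_2\Pr(|S_B|>x) $$
for all $A\subseteq B\subseteq\{1,\dots,N\}$ and $x\ge0$. It has the
{\em strong L\'evy property\/} if this holds, with the same constants,
for every truncated sequence $(X_n^{(\le s)})$, $s>0$. Letting
$s\to\infty$ shows that the strong property implies the ordinary one.
Positive sequences, symmetric sequences and identically distributed
sequences all have the strong property with absolute constants; for the
last case see Montgomery-Smith (1993).

We use the L\'evy property only through the next bound. It is a variant
of Proposition~4.1 of [HM], and the proof is Ottaviani's classical
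argument.

\begin{prop}
\label{max}
If $(X_n)$ has the L\'evy property with constants $c_1,c_2$, then
$D^*(t)\le4c_1S^*\bigl(t/(2c_2)\bigr)$ for all $t>0$.
\end{prop}

\Proof Let $y=c_1S^*\bigl(t/(2c_2)\bigr)$, so that
$\Pr(|S_A|>y)\le t/2$ for every $A$. Let $E_k$ be the event that $k$ is
the first index with $|S_k|>2y$. On $E_k$, either $|S|>y$ or
$|S-S_k|>y$, and $S-S_k$ is independent of $E_k$. Hence
$$ \Pr(D>4y)\le\Pr(U>2y)
   \le\Pr(|S|>y)+\sum_k\Pr(E_k)\Pr(|S-S_k|>y)\le t .$$
\qed

\section{Tail distributions}
\label{Tail}

Now let the $X_n$ be real. For $0<t<1$ and $a\ge0$ put
$$ F(t,a)=\inf\Bigl\{\lambda>0:
   \prod_n\E\bigl(t^{X_n^{(\le a)}/\lambda}\bigr)\le t^{-1}
   \text{ and }
   \prod_n\E\bigl(t^{-X_n^{(\le a)}/\lambda}\bigr)\le t^{-1}\Bigr\}.$$
The two functions of [HM] are $F_1(t)=F(t,\ell(t))$ and
$F_2(t)=F(t,M^*(t))$, with $F_1(t)=F_2(t)=0$ for $t\ge1$.

\begin{thm}
\label{tail}
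Let $(X_n)$ be independent real random variables having the L\'evy
property with constants $c_1,c_2$. Then for $0<t<1$,
\begin{align*}
  \tfrac12S^*(3t)&\le F_1(t)\le 48c_1\,S^*\Bigl(\frac t{8c_2}\Bigr),\\
  \tfrac12S^*(3t)&\le F_2(t)\le
     \frac{48c_1}{1-t}\,S^*\Bigl(\frac t{8c_2}\Bigr).
\end{align*}
\end{thm}

Chaining these inequalities also compares $F_1$ with $F_2$. We obtain
$$ S^*(t)\approxsb t F_1(t)\approxsb t F_2(t),$$
with constants depending only on $c_1$ and $c_2$, which is Theorem~5.1
of [HM]. The first relation holds for all $t>0$. The second holds for
$0<t\le1/2$, or with any fixed number less than $1$ in place of $1/2$.
The proof in [HM] is also written for small $t$, and the example after
our proof shows that the upper bound for $F_2$ cannot be uniform as
$t\to1$.

\Proofof{Theorem~\ref{tail}} Fix $t$. For $F_1$ let $a=\ell(t)$ and
$\kappa=1$. For $F_2$ let $a=M^*(t)$ and $\kappa=1/(1-t)$. In both
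cases Proposition~\ref{ell-max} gives
\begin{equation}
\label{level}
  \Pr(M>a)\le t,\qquad \sum_n\Pr(|X_n|>a)\le\kappa t,\qquad
  a\le M^*(t/2).
\end{equation}
Let $T=\sum_nX_n^{(\le a)}$. By independence, $F(t,a)$ is the infimum
of those $\lambda>0$ for which $\E\,t^{\pm T/\lambda}\le t^{-1}$ for
both signs.

For any such $\lambda$, Markov's inequality gives
$\Pr(\pm T>2\lambda)\le t^2\,\E\,t^{\mp T/\lambda}\le t$. Since
$\Pr(S\ne T)\le\Pr(M>a)\le t$, we get $\Pr(|S|>2\lambda)\le3t$. Hence
$S^*(3t)\le2F(t,a)$.

For the converse, put $u=D^*(t/4)$. Then $a\le u$, by (\ref{level}) and
$M\le D$. Let $\nu$ be the number of indices $n$ with $|X_n|>a$, so
that $\E\nu\le\kappa t$. Truncation deletes $\nu$ terms, each of
absolute value at most $D$, and so
$$ |T|\le D^{(\le a)}\le(1+\nu)D .$$
As $\kappa\ge1$, Markov's inequality now gives
$$ \Pr(D^{(\le a)}>5\kappa u)\le\Pr(D>u)+\Pr(\nu>4\kappa)
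   \le\frac t4+\frac t4\le\frac{\sqrt t}2 .$$
Apply Corollary~\ref{exp} to the truncated sequence, with $5\kappa u$
in place of $u$. Since $2(5\kappa u+a)\le12\kappa u$, it shows that
$\E\,t^{\pm T/\lambda}\le t^{-1}$ for every $\lambda>12\kappa u$. Thus
$$ F(t,a)\le12\kappa D^*(t/4)
   \le48\kappa c_1S^*\bigl(t/(8c_2)\bigr),$$
by Proposition~\ref{max}. \qed

Only the last inequality used the L\'evy property. So
$\frac12S^*(3t)\le F_1(t)\le24\,U^*(t/4)$ for every independent real
sequence.

Here is the example concerning $t$ near $1$. Let each $X_n$ equal $-2$
with probability $1/3$ and $1$ with probability $2/3$. This sequence
has the strong L\'evy property with constants independent of $N$. Take
$t=1-(2/3)^N\ge1/3$. Then $M^*(t)=1$, and the sum $T$ truncated at this
level has mean $2N/3$. Jensen's inequality gives
$\E\,t^{-T/\lambda}\ge t^{-2N/(3\lambda)}$, so $F_2(t)\ge2N/3$. On the
other hand $\E S^2=2N$, so $S^*(t/c)\le\sqrt{6cN}$ for every $c>0$.
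Hence no bound $F_2(t)\le c'S^*(t/c)$, with $c,c'$ depending only on
the strong L\'evy constants, holds on all of $(0,1)$.

\section{$L_p$ norms}
\label{Lp}

Taking $f(x)=x^p$ in Lemma~\ref{passage} proves Theorem~6.1 of [HM],
with no separate estimate for the large values of the summands. The
argument is that of Hoffmann-J{\o}rgensen's moment inequality; compare
Ledoux and Talagrand (1991, Proposition~6.8). No L\'evy property is
assumed, and $\|\ell\|_p$ is taken in $L_p(0,1)$.

\begin{thm}
\label{lp}
Let $p\ge p_0>0$, and let $x$ be either $U^*(e^{-p}/4)$ or
$(U^{(\le\ell(e^{-p}/8))})^*(e^{-p}/4)$. Then, with $c$ depending only
on $p_0$,
$$ c^{-1}(x+\|\ell\|_p)\le\|U\|_p\le c\,(x+\|\ell\|_p).$$
\end{thm}

\Proof Put $s=e^{-p}/8$. Since $\Pr(U\ne U^{(\le\ell(s))})\le s$, both
choices of $x$ satisfy $U^*(3s)\le x\le U^*(s)$. By
Proposition~\ref{ell-max},
$\|M\|_p\le\|\ell\|_p\le2^{1/p}\|M\|_p$. The left inequality of the
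theorem follows from $M\le2U$ and
$U^*(s)\le s^{-1/p}\|U\|_p=8^{1/p}e\,\|U\|_p$.

For the right inequality we may assume that $\|\ell\|_p<\infty$, so
that $\|D\|_p\le N\|M\|_p<\infty$. Let $r=\min\{1,p\}$, which makes
$\|\cdot\|_p^r$ subadditive. We have
$\Pr(D>2x)\le\Pr(U>x)\le3s\le e^{-p}/2$, so Lemma~\ref{passage} with
$u=2x$ gives
$$ \|D\|_p^r\le(2x)^r+\|M\|_p^r+(e^{-p}/2)^{r/p}\|D\|_p^r .$$
The last coefficient is at most $1/2$. Hence
$\|U\|_p^r\le\|D\|_p^r\le2\bigl((2x)^r+\|\ell\|_p^r\bigr)$. \qed

\section*{References}

\begin{list}{}{\leftmargin 2em \itemindent -2em \itemsep 0pt}

\item Hahn, M.G. and Klass, M.J. (1997). Approximation of partial sums
of arbitrary i.i.d.\ random variables and the precision of the usual
exponential upper bound. {\em Ann.\ Probab.} {\bf 25}, 1451--1470.

\item Hitczenko, P. and Montgomery-Smith, S. (1999). A note on sums of
independent random variables. arXiv:math/9804068.

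\item Hitczenko, P. and Montgomery-Smith, S. (2001). Measuring the
magnitude of sums of independent random variables. {\em Ann.\ Probab.}
{\bf 29}, 447--466. arXiv:math/9909054. Cited as [HM].

\item Hoffmann-J{\o}rgensen, J. (1974). Sums of independent Banach
space valued random variables. {\em Studia Math.} {\bf 52}, 159--186.

\item John, F. and Nirenberg, L. (1961). On functions of bounded mean
oscillation. {\em Comm.\ Pure Appl.\ Math.} {\bf 14}, 415--426.

\item Johnson, W.B. and Schechtman, G. (1989). Sums of independent
random variables in rearrangement invariant function spaces. {\em Ann.\
Probab.} {\bf 17}, 789--808.

\item Kahane, J.-P. (1968). {\em Some Random Series of Functions.}
Heath.

\item Khare, A. and Rajaratnam, B. (2015). Probability inequalities and
tail estimates for metric semigroups. arXiv:1506.02605.

\item Khare, A. and Rajaratnam, B. (2017). The Hoffmann-J{\o}rgensen
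inequality in metric semigroups. {\em Ann.\ Probab.} {\bf 45},
4101--4111.

\item Klass, M.J. and Nowicki, K. (2000). An improvement of
Hoffmann-J{\o}rgensen's inequality. {\em Ann.\ Probab.} {\bf 28},
851--862.

\item Klass, M.J. and Nowicki, K. (2007). Uniformly accurate quantile
bounds via the truncated moment generating function: the symmetric
case. {\em Electron.\ J.\ Probab.} {\bf 12}, 1276--1298.

\item Kwapie\'n, S. and Woyczy\'nski, W.A. (1992). {\em Random Series
and Stochastic Integrals: Single and Multiple.} Birkh\"auser.

\item Lata{\l}a, R. (1997). Estimation of moments of sums of
independent real random variables. {\em Ann.\ Probab.} {\bf 25},
1502--1513.

\item Ledoux, M. and Talagrand, M. (1991). {\em Probability in Banach
Spaces.} Springer.

\item Montgomery-Smith, S. (1993). Comparison of sums of independent
identically distributed random vectors. {\em Probab.\ Math.\ Statist.}
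{\bf 14}, 281--285.

\item Skorokhod, A.V. (1991). {\em Random Processes with Independent
Increments.} Kluwer.

\end{list}

\end{document}
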